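\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\<{\langle}
\def\>{\rangle}
\def\Ker{\operatorname{Ker}}
\def\rk{\operatorname{rk}}
\def\Pic{\operatorname{Pic}}
\def\aut{\operatorname{\mathfrak{aut}}}
\def\autp{\aut^1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties of Severi varieties: a direct proof]
{A direct proof of the characterization of secant varieties of Severi
varieties by prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
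Fu, Jeong and Zak proved that the secant varieties of Severi varieties
are the only irreducible cubic hypersurfaces with nonzero Hessian,
smooth reduced singular locus and a nonzero prolongation. We give a
short proof that uses no classification theorem. It rests on a normal
form for the equation of the cubic, valid without any assumption on
the singularities.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. For a projective variety $V\subset\P^N$, write $SV$
for its secant variety. A {\em Severi variety} is a smooth irreducible
nondegenerate variety $V\subset\P^N$ of dimension $\frac{2N-4}3$ with
$SV\ne\P^N$. Zak \cite{Z} showed that the only such varieties are
$$
v_2(\P^2)\subset\P^5,\quad \P^2\times\P^2\subset\P^8,\quad
G(1,5)\subset\P^{14},\quad \mathbb{OP}^2\subset\P^{26}.
$$
In each case $SV$ is a cubic hypersurface, whose equation is the
determinant of a Hermitian $3\times3$ matrix over a composition algebra.

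These four cubics can be recognized by their symmetries. Let
$Y\subset\P W=\P^N$ be defined by an irreducible cubic form $F$, let
$\hat Y\subset W$ be its affine cone, and let $Y'$ be its singular
locus with the {\em reduced} structure. The Lie algebra $\aut\hat Y$
consists of the endomorphisms $g$ of $W$ such that $dF_w(gw)=0$ for
all $w\in\hat Y$. A {\em prolongation} is a symmetric bilinear map
$A:W\times W\to W$ with $A(u,\cdot)\in\aut\hat Y$ for every $u\in W$.
Prolongations form a vector space $\autp\hat Y$. We say that $Y$ has
{\em nonzero Hessian} (or is not polar defective) if the Hessian
determinant of $F$ is not identically zero. Equivalently, the polar
map $\phi:\P W\dashrightarrow\P W^*$, $[w]\mapsto[dF_w]$, is dominant.

In response to a question of Hwang \cite[Question~1.3]{H}, Fu, Jeong
and Zak \cite{FJZ} proved the following result.

\begin{main}
Let $Y\subset\P W$ be an irreducible cubic hypersurface such that
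\begin{itemize}
\item[a)] $Y$ has nonzero Hessian{\rm;}
\item[b)] $Y'$ is smooth{\rm;}
\item[c)] $\autp\hat Y\ne0$.
\end{itemize}
Then $Y'$ is a Severi variety and $Y=SY'$.
\end{main}

Hwang \cite[Theorem~1.6]{H} had obtained this for prolongations of a
special form. Both papers first analyze the Gauss map of $Y$ to show
that $Y$ is the secant variety of a component of $Y'$; see also
\cite{F} for cubics with degenerate Gauss map. Both then appeal to the
classification of all smooth nondegenerate varieties with nonzero
prolongation, due to Fu and Hwang \cite{FH1,FH2}.

The purpose of this note is to prove the Main Theorem without either
step. In Section~\ref{s.2} we show, by differentiation and linear
algebra, that a) and c) force
$$
F=x\,q(z)-(z,\sigma(y)),
$$
where $q$ is a nondegenerate quadratic form with polar form
$(\cdot,\cdot)$ and $\sigma$ is a quadratic map into the cone $q=0$.
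From this equation one sees that $Y=SY'$ and that $\phi$ is
birational. In Section~\ref{s.3} we use b) to show that the singular
{\em scheme} of $Y$ is smooth and connected. A comparison of canonical
classes then gives $\dim Y'=\frac{2N-4}3$. The only outside facts
needed are textbook properties of divisors on quadrics and on blowups.
Even Zak's list is not used, and we recover the four determinants in
Remark~\ref{r.Hurwitz}.

Several ideas come from earlier work. The final comparison of
canonical classes is the argument of Ein and Shepherd-Barron \cite{ES}
for Cremona transformations with smooth connected base scheme (see
also \cite{CK}). Hwang remarks in \cite[\S1]{H} that his theorem is
much easier when the singular scheme is assumed smooth, and the line
on which we find singular points in Lemma~\ref{l.point} appears in
\cite[Proposition~5.3]{H}. The computations of Section~\ref{s.2} are
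modelled on the identities and the Peirce decomposition of cubic
Jordan algebras \cite{M}. Deriving a $\C^*$-action from a prolongation
is an idea of Hwang and Mok \cite{HM}, and the retraction in
Lemma~\ref{l.rank} is an elementary case of those of
Bia{\l}ynicki-Birula \cite{BB}. The steps that appear to be new are
the identity of Proposition~\ref{p.quadric}, the derivation of the
normal form from it, and the direct proof of reducedness in
Proposition~\ref{p.reduced}.

\section{The equation of a cubic with a nonzero prolongation}\label{s.2}

Throughout this section $Y$ is an irreducible cubic satisfying a)
and~c). Denote by $\<\cdot,\cdot\>$ the pairing of $W^*$ with $W$, and put
$$
w^\#=dF_w\in W^*,\qquad u\times w=(u+w)^\#-u^\#-w^\#.
$$
The trilinear form $\<u\times v,w\>$ is the third derivative of $F$,
so it is symmetric. We have
$$
w\times w=2w^\#,\qquad \<w^\#,w\>=3F(w),\qquad
Y'=\{[w]\mid w^\#=0\}.
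$$
The differential of $w\mapsto w^\#$ at $w$ is the Hessian
$H_w:W\to W^*$, $u\mapsto w\times u$. By a), $H_w$ is invertible for
general $w$, and the covectors $w^\#$ are dense in $W^*$.

We first show that a prolongation yields a quadric containing the dual
variety of $Y$.

\begin{proposition}\label{p.quadric}
There are a nonzero $\lambda\in W^*$ and a symmetric linear map
$S:W^*\to W$ such that
\begin{equation}\label{e.S}
\<w^\#,Sw^\#\>=2\lambda(w)F(w)\qquad\text{for all }w\in W.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\ne A\in\autp\hat Y$. For fixed $u$, the cubic form
$\<w^\#,A(u,w)\>$ vanishes on $\hat Y$. Hence there is $\lambda\in W^*$
with
\begin{equation}\label{e.A}
\<w^\#,A(u,w)\>=\lambda(u)F(w).
\end{equation}
Put $C(u)=\lambda(u)u-A(u,u)$. Differentiating \eqref{e.A} with respect
to $w$ in the direction $u$ gives
$\<w^\#,C(u)\>=\<u\times w,A(u,w)\>$. The right side is symmetric in
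$u$ and $w$, so
\begin{equation}\label{e.C}
\<w^\#,C(u)\>=\<u^\#,C(w)\>.
\end{equation}
Choose a basis of $W^*$ of the form $w_0^\#,\dots,w_N^\#$ and define
$S$ by $\<w_i^\#,S\xi\>=\<\xi,C(w_i)\>$. By \eqref{e.C} we have
$Su^\#=C(u)$ for all $u$, that is,
\begin{equation}\label{e.AS}
A(u,u)=\lambda(u)u-Su^\#.
\end{equation}
Now \eqref{e.C} says that $S$ is symmetric, and \eqref{e.A} with $u=w$
gives \eqref{e.S}. If $\lambda=0$, then $S=0$ by \eqref{e.S} and the
density of the $w^\#$. But then $A=0$ by \eqref{e.AS}.
\end{proof}

\begin{lemma}\label{l.point}
There is $v\in W$ with $v^\#=0$ and $\lambda(v)=1$.
\end{lemma}

\begin{proof}
Put $r=r(w)=Sw^\#-\frac12\lambda(w)w$. The derivative of \eqref{e.S} is
\begin{equation}\label{e.r}
w\times r=F(w)\lambda.
\end{equation}
Differentiating again, we get
$u\times r+w\times dr_w(u)=\<w^\#,u\>\lambda$ for all $u$. Let
$w\in\hat Y$ and evaluate this covector on $r$. The second term
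contributes nothing because $w\times r=0$, and we obtain
$2r^\#=\lambda(r)w^\#$. Thus
$$
(r\pm tw)^\#=\bigl(\tfrac12\lambda(r)+t^2\bigr)w^\#,
$$
which is zero for a suitable $t\in\C$.

Suppose that the lemma is false. Then $\lambda$ vanishes on both
vectors $r\pm tw$, hence on $r$. So the quadratic form $\lambda(r(w))$
vanishes on the irreducible cubic $\hat Y$, and therefore on $W$. With
$a=S\lambda$, this reads $\<w^\#,a\>=\frac12\lambda(w)^2$. In
particular $a\ne0$, and differentiation gives
$w\times a=\lambda(w)\lambda$. By \eqref{e.r},
$$
w\times\bigl(F(w)a-\lambda(w)r(w)\bigr)=0\qquad\text{for all }w\in W.
$$
Since $H_w$ is invertible for general $w$, we have
$F(w)a=\lambda(w)r(w)$ identically. Thus $\lambda$ divides $F$, a
contradiction.
\end{proof}

\begin{theorem}\label{t.form}
There is a decomposition $W=\C\oplus U\oplus K$ in which
\begin{equation}\label{e.F}
F(x,y,z)=x\,q(z)-(z,\sigma(y)),\qquad q(\sigma(y))\equiv0.
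\end{equation}
Here $q$ is a nondegenerate quadratic form on $K$,
$(z,z')=q(z+z')-q(z)-q(z')$, and $\sigma:U\to K$ is a homogeneous
quadratic map. Moreover, $\sigma\ne0$ and $\dim K\ge3$.
\end{theorem}

\begin{proof}
Take $v$ as in Lemma~\ref{l.point}, and put $H=H_v$ and
$q(w)=\frac12\<Hw,w\>$. Then $Hv=0$ and
$$
(w+tv)^\#=w^\#+tHw,\qquad F(w+tv)=F(w)+tq(w).
$$
Substitute $w+tv$ in \eqref{e.S}. The coefficients of $t^2$ and $t$ give
\begin{equation}\label{e.P}
HSH=H,\qquad \<w^\#,SHw\>-F(w)=\lambda(w)q(w).
\end{equation}
By the first identity, $SH$ is a projector with kernel $\Ker H$. Let
$K$ be its image and let $U=\Ker H\cap\Ker\lambda$. Every vector is
uniquely $w=xv+y+z$ with $y\in U$ and $z\in K$. We have $q(w)=q(z)$,
and $q$ is nondegenerate on $K$.

Let $F_j$ be the part of $F$ of degree $j$ in $z$. Since $SHw=z$,
Euler's formula turns the second identity in \eqref{e.P} into
$$
-F_0+F_2+2F_3=(x+\lambda(z))\,q(z).
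$$
Hence $F=\bigl(x+\frac12\lambda(z)\bigr)q(z)+F_1$. As
$\partial F/\partial x=q(z)$, the form $F_1$ does not involve $x$, so
$F_1=-(z,\sigma(y))$ for a quadratic map $\sigma:U\to K$. For $y\in U$
this gives $y^\#=-H\sigma(y)$, and therefore
$$
2q(\sigma(y))=\<H\sigma(y),SH\sigma(y)\>=2\lambda(y)F(y)=0.
$$
Taking $x+\frac12\lambda(z)$ as the new coordinate $x$, we obtain
\eqref{e.F}.

Since $F$ is irreducible, $\sigma\ne0$, and so $\dim K\ge2$. If
$\dim K=2$, write $q=z_1z_2$. Then one component of $\sigma$, say the
second, is identically zero, and $z_2$ divides $F$. Thus $\dim K\ge3$.
\end{proof}

Put $n=\dim U$ and $k=\dim K$, so that $N=n+k$. Let
$\sigma(y,u)=\sigma(y+u)-\sigma(y)-\sigma(u)$, and for $z\in K$ define
$\sigma_z:U\to U^*$ by $\<\sigma_zy,u\>=(z,\sigma(y,u))$. The
coefficients of $t$ and $t^2$ in $q(\sigma(y+tu))=0$ give
\begin{equation}\label{e.sigma}
\sigma_{\sigma(y)}\,y=0,\qquad
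(\sigma(y),\sigma(u))=-q(\sigma(y,u)).
\end{equation}
Identifying $K^*$ with $K$ by means of $(\cdot,\cdot)$, we have
\begin{equation}\label{e.grad}
(x,y,z)^\#=\bigl(q(z),\ -\sigma_zy,\ xz-\sigma(y)\bigr).
\end{equation}
It follows that $Y'$ contains the smooth irreducible quadric
$$
Q=\{(0:0:z)\mid q(z)=0\},
$$
and that
\begin{equation}\label{e.chart}
Y'\cap\{x\ne0\}=\{(1:y:\sigma(y))\mid y\in U\}\simeq U.
\end{equation}

\begin{corollary}\label{c.polar}\hfill
\begin{itemize}
\item[(i)] $Y=SY'$, and $\phi$ maps $Y$ to a variety of smaller
dimension{\rm;}
\item[(ii)] $\phi$ is birational.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If $u^\#=v^\#=0$, then $(su+tv)^\#=st\,u\times v$, and this
covector vanishes on $u$ and $v$. So every secant line of $Y'$ lies in
$Y$, and $\phi$ is constant on it wherever defined. For $x\ne0$ we have
$F=x\,q(z-\sigma(y)/x)$. The decomposition
$$
(x,y,z)=(x,y,\sigma(y)/x)+(0,0,z-\sigma(y)/x)
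$$
therefore places a general point of $Y$ on a line joining a point of
\eqref{e.chart} to a point of $Q$.

(ii) For $w=(x,y,z)$ with $x\ne0$, put $u=y/x$ and
$\zeta=xz-\sigma(y)$. Then $z=\zeta/x+x\sigma(u)$, and \eqref{e.sigma}
and \eqref{e.grad} give
\begin{equation}\label{e.inverse}
w^\#=\bigl(q(\zeta)/x^2+(\zeta,\sigma(u)),\ -\sigma_\zeta u,\ \zeta\bigr).
\end{equation}
Since these covectors are dense in $W^*$, the map $\sigma_\zeta$ is
invertible for general $\zeta$. Reading \eqref{e.inverse} from right
to left, we see that a general $w^\#$ determines $\zeta$, then $u$,
then $x^2$. Hence it determines $w$ up to sign.
\end{proof}

\section{Cubics with smooth singular locus}\label{s.3}

We now also assume b), and write $V=Y'$. The group $\C^*$ acts on $W$ by
$$
g_t(x,y,z)=(t^2x,ty,z),\qquad F\circ g_t=t^2F.
$$
This action preserves $V$ and the rank of the Hessian. On the open set
$V^\circ=V\cap\{z\ne0\}$, passing to the limit as $t\to0$ defines a
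morphism
$$
p:V^\circ\to Q,\qquad (x:y:z)\mapsto(0:0:z).
$$
By \eqref{e.grad}, the complement $V\setminus V^\circ$ is the cone with
vertex $(1:0:0)$ over the (possibly empty) set
$B=\{[y]\in\P U\mid\sigma(y)=0\}$.

\begin{lemma}\label{l.connected}
The variety $V$ is irreducible of dimension $n$.
\end{lemma}

\begin{proof}
The set $V^\circ$ is connected, since each of its points is joined to
$Q$ by an orbit. The cone $V\setminus V^\circ$ is connected as well.
As $\sigma\ne0$, both meet the connected set \eqref{e.chart}. So $V$ is
connected and, being smooth, irreducible. Its dimension is given by
\eqref{e.chart}.
\end{proof}

\begin{lemma}\label{l.rank}
Suppose that $z=\sigma(y)\ne0$. Then $\sigma(y,U)=z^\perp$,
$\rk\sigma_z=k-2$, and $\rk H_{(0,0,z)}=k$.
\end{lemma}

\begin{proof}
The map $p$ is a morphism of smooth varieties that restricts to the
identity on $Q$. So its differential is surjective along $Q$, hence on
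a neighbourhood of $Q$. Every orbit in $V^\circ$ meets this
neighbourhood and $p\circ g_t=p$, so $dp$ is surjective everywhere.

In the chart \eqref{e.chart}, $p$ is the map $y\mapsto[\sigma(y)]$.
Since $\sigma(y,y)=2z$, surjectivity of $dp$ means that
$\sigma(y,U)=z^\perp$. The restriction of $q$ to $z^\perp$ has rank
$k-2$. By \eqref{e.sigma}, so does the quadratic form
$u\mapsto(z,\sigma(u))$, that is, $\rk\sigma_z=k-2$. Finally,
$H_{(0,0,z)}$ corresponds to the quadratic form
$$
(x',y',z')\mapsto x'(z,z')-(z,\sigma(y')),
$$
whose rank is $2+(k-2)$.
\end{proof}

\begin{proposition}\label{p.reduced}
The partial derivatives of $F$ generate the ideal sheaf of $V$.
\end{proposition}

\begin{proof}
Since $V$ is smooth of codimension $k$, we must show that the Jacobian
matrix $H_v$ of the partial derivatives has rank $k$ at every
$[v]\in V$. This matrix annihilates the affine tangent space
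$T_{\hat V,v}$. It thus induces an $\cO_V(1)$-valued symmetric form on
the rank $k$ bundle with fibers $W/T_{\hat V,v}$. Consequently the
$\C^*$-invariant closed set
$$
D=\{[v]\in V\mid\rk H_v<k\}
$$
is locally defined in $V$ by one equation, the discriminant of this
form. We have to prove that $D=\emptyset$.

By Lemma~\ref{l.rank} and the inequality $k\ge3$, we have
$(\sigma(y),\sigma(y'))\ne0$ for general $y,y'\in U$. This implies that
$B$ has codimension at least two in $\P U$. Indeed, otherwise $\sigma$
would be the product of a scalar polynomial and a linear or constant
map, and its values would lie in an isotropic subspace of $K$.

The line through two general points $[y],[y']\in\P U$ therefore misses
$B$. Its image under $\sigma$ is a complete irreducible curve
$\Gamma\subset Q$, and $\Gamma\cap D=\emptyset$ by Lemma~\ref{l.rank}.
Since $(\sigma(y),\sigma(y'))\ne0$, the curve $\Gamma$ is not a line.
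Hence it meets every prime divisor of $Q$: if $\dim Q=1$, then
$\Gamma=Q$; if $\dim Q=2$, both entries of its bidegree are positive;
and if $\dim Q\ge3$, every prime divisor of $Q$ is ample. As $D\cap Q$
is locally defined in $Q$ by one equation, it must be empty.

Because $D$ is closed and invariant, $p(D\cap V^\circ)\subset D\cap Q$.
So $D$ lies in the cone $V\setminus V^\circ$ over $B$, which has
dimension at most $n-2$. But a nonempty $D$ would have dimension at
least $n-1$.
\end{proof}

It remains to compute $n$, which we do by the method of \cite{ES}.

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{l.connected} and Corollary~\ref{c.polar}\,(i), $V$ is
smooth and irreducible and $SV=Y$. In particular, $V$ is nondegenerate
and $SV\ne\P^N$.

Let $X$ be the blowup of $\P^N$ along $V$. The group $\Pic X$ is freely
generated by the pullback $L$ of a hyperplane and the exceptional
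divisor $E$, and
$$
K_X\sim-(N+1)L+(k-1)E.
$$
Since $H_v\ne0$ on $V$, the cubic $Y$ has multiplicity two along $V$,
and its strict transform is $\tilde Y\sim3L-2E$.

By Proposition~\ref{p.reduced} and Corollary~\ref{c.polar}, $\phi$
lifts to a birational morphism $\psi:X\to\P W^*$ which contracts
$\tilde Y$, and $\psi^*\cO(1)$ has class $2L-E$. This class and the
classes of the contracted prime divisors are linearly independent.
Indeed, pushing a relation forward shows that it does not involve
$\psi^*\cO(1)$. A rational function whose divisor is contracted has no
zeros or poles on $\P W^*$, so it is constant. As $\Pic X$ has rank
two, $\tilde Y$ is the only contracted prime divisor.

A birational morphism of smooth projective varieties ramifies only
along contracted divisors. So the ramification divisor of $\psi$, whose
class is
$$
K_X+(N+1)(2L-E)=(N+1)L-(n+2)E,
$$
is a multiple of $\tilde Y\sim3L-2E$. Therefore $2(N+1)=3(n+2)$. Thus
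$n=\frac{2N-4}3$, and $V$ is a Severi variety.
\end{proof}

We end with three complements, none of which was used above.

\begin{remark}\label{r.Hurwitz}
The four cubics can be read off from the normal form. We have shown
that $n=2(k-2)$. Take general isotropic $e,e'\in K$ with $(e,e')=1$.
By Lemma~\ref{l.rank} they are values of $\sigma$, and $\sigma_e$ and
$\sigma_{e'}$ have rank $n/2$. Their sum is invertible by the proof of
Corollary~\ref{c.polar}\,(ii). Hence
$U=\Ker\sigma_e\oplus\Ker\sigma_{e'}$.

For $a\in\Ker\sigma_e$ we have $\sigma(a,U)\subset e^\perp$, so
$\sigma(a)=\alpha(a)e$ by Lemma~\ref{l.rank}. Here
$\alpha(a)=(e',\sigma(a))$ is a nondegenerate quadratic form on
$\Ker\sigma_e$. Likewise $\sigma(b)=\beta(b)e'$ for
$b\in\Ker\sigma_{e'}$. The vector $\sigma(a,b)$ lies in
$\{e,e'\}^\perp$, and \eqref{e.sigma} becomes
$$
-q(\sigma(a,b))=\alpha(a)\beta(b).
$$
This is a composition formula for three nondegenerate forms of
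dimension $n/2$. By Hurwitz's theorem (see \cite{M}), the three spaces
can be identified with a composition algebra of dimension $1$, $2$,
$4$ or $8$, so that $\alpha$, $\beta$ and $-q$ become its norm
$|\cdot|^2$ and $\sigma(a,b)=ab$. Writing $y=a+b$ and $z=se+te'+c$, we
find the Hermitian determinant
$$
F=xst-x|c|^2-t|a|^2-s|b|^2+2\operatorname{Re}\bigl((ab)\bar c\bigr).
$$
\end{remark}

\begin{remark}
In the notation of \cite[Definition~1.4]{H}, formula \eqref{e.AS} says
that $\autp\hat Y=\Xi^{1/2}_Y$ for every irreducible cubic with nonzero
Hessian. So the hypothesis on prolongations in \cite[Theorem~1.6]{H} is
in fact equivalent to~c).
\end{remark}

\begin{example}
Theorem~\ref{t.form} has a converse. Let $F$ be any form \eqref{e.F}
with $k\ge3$ and $\sigma\ne0$, such that some $\sigma_\zeta$ is
invertible. Then $F$ is irreducible, being linear in $x$ with coprime
coefficients, and its Hessian is nonzero by \eqref{e.inverse}. The
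identity $q(xz-\sigma(y))=xF$ is \eqref{e.S} with $\lambda=x$. Its
derivative is \eqref{e.A} for the map
$$
A(w,w)=(x^2,xy,\sigma(y)),
$$
which is thus a nonzero prolongation (cf.~\cite[Example~3.5]{FJZ}).
These forms therefore define exactly the irreducible cubics satisfying
a) and~c).

For instance, $x(z_1z_2-z_3^2)-z_1y^2$ defines such a cubic in $\P^4$.
It is one of the joins of quadrics studied in \cite{F}, and its
singular locus consists of two conics meeting at a point. So b) cannot
be dropped, as was shown by other examples in
\cite[Example~3.13]{FJZ}.
\end{example}

\end{document}
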